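\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\km}{\langle k\rangle}

\begin{document}

\begin{frontmatter}
\title{Optimal vaccination and the epidemic threshold on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blavatska and Holovatch compared random and degree-targeted vaccination on scale-free networks with degree exponent $2<\lambda<3$, in which a fraction $p$ of the nodes stays susceptible. Here we optimize over all vaccination scenarios, including those that use complete knowledge of the network. For the synchronous SIR automaton on the configuration model, we prove that the best attainable threshold and the threshold of the targeted scenario satisfy
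\[
\frac{1}{\beta_c^{\rm opt}}=\frac{1}{\beta_c^{\rm tar}}-\frac{(3-\lambda)^2}{4-\lambda}+o(1)
\]
as $p\to1$, with an error bounded by a power of $1-p$. Both inverse thresholds diverge in this limit, while their difference tends to a constant that depends on $\lambda$ alone. To this accuracy the optimum is attained by a local rule that ranks the nodes by a count of their second neighbours. At a small spreading rate $\beta$, the largest share of doses that can be saved relative to the targeted scenario is $(\lambda-1)(3-\lambda)\beta/(4-\lambda)+o(\beta)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{I}

The contacts that carry an infection are seldom shared evenly among individuals. In many networks the degree distribution has a tail $P(k)\sim k^{-\lambda}$ with $2<\lambda<3$. On a large scale-free (SF) network of this kind, even a very weak infection reaches a positive fraction of the nodes \cite{PV01}. Vaccinating nodes at random does not change this, whereas vaccinating the nodes of highest degree restores a positive epidemic threshold \cite{Callaway,Cohen,PV02}.

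Blavatska and Holovatch \cite{BH2}, following their study of the square lattice \cite{BH1}, compared these two scenarios by cellular automaton simulations on networks of 6000 nodes. They described the protected part of the population through safety patterns, the clusters of susceptible nodes that the infection fails to enter. They estimated the threshold $\beta_c(p,\lambda)$ in the random scenario and found the targeted scenario to be far more effective. Such a comparison does not tell how much some third scenario could still gain.

Rigorous comparisons are available for restricted classes of scenarios. Britton, Janson and Martin-L\"of \cite{BJM} solved several local schemes on the configuration model. Van der Hofstad and Pandey \cite{HP} proved that, among rules that depend on the degree alone, removal of the highest degrees minimizes the giant component. They asked which local centrality measure performs best. Targeted vaccination against SIS spreading was analyzed by Fernley and Jacob \cite{FJ}.

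Optimization over all sets of nodes has mainly been treated by algorithms and by the cavity method \cite{Altarelli,MM,Braunstein,Clusella}. When transmission is certain it becomes the dismantling problem \cite{JT,Braunstein}. Closest to the present work are the collective influence of Morone and Makse \cite{MM} and the $X$-degree of Torres et al.\ \cite{Torres}. Both are designed to lower the leading eigenvalue of the non-backtracking matrix, and both outperform the degree in numerical tests. Neither comes with a proof of optimality. Moreover, the inverse of that eigenvalue bounds the threshold only from below \cite{KNZ}, and it can miss the threshold when the eigenvector is localized \cite{PC}.

In the present work we find the optimal SIR threshold for a small vaccinated fraction, with an error in $1/\beta_c$ that tends to zero (Theorem~\ref{main}). We analyze an explicit scenario that beats the targeted one, and we prove a matching bound that holds simultaneously for all sets of vaccinated nodes of the given size. We know of no earlier matching bounds for this problem on SF networks.

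The paper is organized as follows. Section~\ref{II} defines the network and the vaccination scenarios. Section~\ref{III} defines the threshold and develops a criterion for an outbreak. The main theorem is stated and proved in Section~\ref{IV}, and Section~\ref{V} contains the conclusions.

\section{The Model}\label{II}

\subsection{The network}

Let $P$ be a probability distribution on $\{1,2,\dots\}$ with
\begin{equation}\label{power}
P(k)=Ak^{-\lambda}\bigl(1+O(1/k)\bigr),\qquad A>0,\quad 2<\lambda<3 .
\end{equation}
Node $v=1,\dots,N$ carries $k_v$ half-edges, and the $L=\sum_vk_v$ half-edges are paired uniformly at random into links. We assume that the fraction of nodes of degree $k$ tends to $P(k)$ and that $L/N\to\km=\sum_kkP(k)$. This covers the degrees used in \cite{BH2}, where $k_{\min}=2$ and $k_{\max}\sim N^{1/2}$. Loops and multiple links may be either kept or erased (see Section~\ref{spread}).

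Let $\kappa$ be a random degree with the law $\tilde P(k)=kP(k)/\km$. The \emph{limiting tree} is the random tree whose root has degree law $P$ and whose other nodes have independent degrees distributed as $\kappa$. We use the \emph{local convergence} of the configuration model \cite[Ch.~4]{Hofstad}: the average over all nodes of a bounded function of the ball of fixed radius converges in probability to its expectation on this tree. The same holds when nodes and links carry independent marks.

The limit $N\to\infty$ is always taken first, and ``whp'' means with probability tending to one in this limit.

\subsection{Vaccination scenarios}

A \emph{scenario} with susceptible fraction $p$ assigns to the network a set $W$ of susceptible nodes such that, for each $\epsilon>0$, whp $|W|\ge(p-\epsilon)N$. The other nodes are immune. The set $W$ may depend in any way on the network and on extra randomness, but it is chosen before the infection is seeded.

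Put $\bar P(j)=\sum_{k>j}P(k)$ and define the cutoff $K$ by
\[
\bar P(K)\le 1-p<\bar P(K-1).
\]
We are interested in $p\to1$, where $K\asymp(1-p)^{-1/(\lambda-1)}$, and we assume throughout that $K$ is large. Set
\[
D(j)=\E[\kappa-1;\,\kappa\le j],\qquad D=D(K),\qquad \sigma^2=\E[\kappa^2;\,\kappa\le K].
\]
By Eq.~(\ref{power}),
\begin{equation}\label{moments}
D=\frac{AK^{3-\lambda}}{(3-\lambda)\km}+O(1),\qquad
\sigma^2=\frac{AK^{4-\lambda}}{(4-\lambda)\km}\bigl(1+O(1/K)\bigr).
\end{equation}
Thus $1\ll D\ll K$, $\sigma^2\asymp KD$, $\tilde P(K)\asymp D/K^2$, and
\begin{equation}\label{const}
\frac{K\tilde P(K)\,\sigma^2}{D^2}=\Delta_\lambda+O(1/D),\qquad
\Delta_\lambda=\frac{(3-\lambda)^2}{4-\lambda}.
\end{equation}
We also write
\[
s=K/\sqrt D,\qquad \ell=\ln^2K,\qquad \varepsilon_K=D^{-1/5}+D/K .
\]
The positive constants $c,C$ and those in $O(\cdot)$ and $\asymp$ depend only on $P$. Constants $C_K$ may also depend on $K$, but not on $N$. Finally, $a^+=\max(a,0)$, and $|x|$ is the Euclidean norm of a vector $x$.

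\subsubsection{Targeted scenario}

This scenario vaccinates all nodes of degree above $K$ and the required share of those of degree $K$. Its inverse threshold is the mean branching number of the remaining network \cite{Callaway,Cohen,Newman}:
\begin{equation}\label{tar}
\frac1{\beta_c^{\rm tar}}=D-\frac{K(K-1)}{\km}\bigl(1-p-\bar P(K)\bigr)=D+O(D/K).
\end{equation}

\subsubsection{Second-neighbour scenario}

Let $f(k)=(k-1)\one\{k\le K\}$ and give each node the score
\begin{equation}\label{score}
Y_v=\sum_{u\sim v}f(k_u)+TU_v,\qquad T=KD^{1/4},
\end{equation}
where the $U_v$ are independent and uniform on $[0,1]$. The sum counts the second neighbours of $v$ that are reached through nodes of degree at most $K$. The random term smooths the score, and for $k_v\approx K$ it is small compared with the fluctuations of the sum.

We vaccinate the nodes with $Y_v>y_0$, choosing $y_0$ so that their limiting fraction is $1-p$. The threshold of this scenario is denoted by $\beta_c^{\rm sn}$.

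Sums of the neighbours' excess degrees already appear in the scores of \cite{MM,Torres}, and neighbours that are hubs are discounted in \cite{Clusella}. What is new here is the calculation of the resulting threshold and the proof of its optimality.

\section{The method}\label{III}

\subsection{Spreading and safety patterns}\label{spread}

We use the synchronous SIR automaton of \cite{BH2}. Each node of $W$ is initially infected with probability $i_0$, independently. At every step, a susceptible node with $n$ infected neighbours (counted with the multiplicity of links) becomes infected with probability $1-(1-\beta)^n$. Infected nodes are removed after one step.

Each link is tested at most once, so the final state is described by bond percolation \cite{Grassberger,Newman}. Declare each link within $W$ open with probability $\beta$, and let $\mathcal C(v)$ be the open cluster of $v$. The clusters without an initial infection are the safety patterns. Given the network and $W$, the mean safe and removed fractions are
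\begin{equation}\label{safe}
P_{\rm safe}=\frac1N\sum_{v\in W}\E(1-i_0)^{|\mathcal C(v)|},\qquad
R^*(W,\beta,i_0)=\frac{|W|}N-P_{\rm safe}.
\end{equation}
At $\beta=1$ this is the safe fraction of \cite{BH2}. A cluster of size $j$ contributes $j(1-i_0)^j\le1/i_0$ to $NP_{\rm safe}$, so deleting one link changes $R^*$ by at most $2/(i_0N)$. Erasing the $o(N)$ loops and multiple links therefore has no effect in the limit.

The function $R^*$ increases with $\beta$. The threshold of a scenario is
\begin{equation}\label{thr}
\beta_c=\sup\Bigl\{\beta\le1:\ \lim_{i_0\to0}\limsup_{N\to\infty}\E R^*(W,\beta,i_0)=0\Bigr\},
\end{equation}
and $\beta_c^{\rm opt}(p)$ is the supremum of $\beta_c$ over all scenarios with susceptible fraction $p$.

\subsection{A criterion for an outbreak}\label{crit}

In the rest of this section,
\[
\beta=1/(D-\rho),\qquad |\rho|\le1,
\]
and $\theta\in(0,1/2)$ is a constant that will be fixed in Section~\ref{stat}. Nodes of degree above $\theta K$ are called \emph{hubs} and form the set $H$. The other nodes are \emph{light}. For large $N$ we have $K^2|H|\asymp LD$.

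Let $d_v=\min(k_v,2K)$, and let $\Omega_v$ consist of the first $d_v$ half-edges of $v$, numbered before the pairing. For a set $B$ of hubs put $\Omega_B=\bigcup_{v\in B}\Omega_v$, and let $\Omega=\Omega_H$. If $x$ is a function on hubs, $\hat x$ denotes the function on half-edges that equals $x_v$ on $\Omega_v$.

A \emph{route} is a walk of $j$ links, $1\le j\le K$, with the following properties:
\begin{itemize}
\item its intermediate nodes are light;
\item it never leaves a node through the half-edge by which it has just arrived;
\item it ends by entering a hub through a half-edge of $\Omega$.
\end{itemize}
The weight of the route is $\beta^j$. Let $\gamma(h)$ be the total weight of the routes that begin with the half-edge $h$, and put $\gamma_v=\sum_{h\in\Omega_v}\gamma(h)$. For $h,h'\in\Omega$ let $\Gamma(h,h')$ be the total weight of the routes from $h$ to $h'$. The matrix $\Gamma$ is symmetric and nonnegative, with row sums $\gamma(h)\le C_K$.

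Given $W$ and $V\subset W\cap H$, let $\Gamma_W$ be the matrix on $\Omega_V\times\Omega_V$ that counts only the routes whose intermediate nodes lie in $W$. For a function $x$ on $V$ define
\begin{equation}\label{Q}
Q(x)=|x|^2-\hat x\cdot\Gamma_W\hat x+|\Gamma_W\hat x|^2 .
\end{equation}
This form is modelled on the Bethe Hessian \cite{SKZ}, with routes in place of links. The last term compensates for backtracking. Restricting $x$ to a bounded box rules out localized solutions.

\begin{lemma}\label{L1}
Fix $K$, $\epsilon>0$ and $\beta'\in(\beta,1]$. There is $\epsilon'>0$ such that, for every $i_0>0$, whp the following holds for all $W$ and $V\subset W\cap H$. If $Q(x)\le-\epsilon N$ for some $x\in[0,3K]^V$, then $R^*(W,\beta',i_0)\ge\epsilon'$.
\end{lemma}

\begin{proof}
Let $x$ minimize $Q$ on $[0,3K]^V$ and put $\psi=\hat x-\Gamma_W\hat x$. Since $Q(x)=|x|^2-\psi\cdot\Gamma_W\hat x$ and $0\le\Gamma_W\hat x\le C_K$,
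\begin{equation}\label{mass}
\sum_{h\in\Omega_V}\psi^+(h)\ge\epsilon N/C_K .
\end{equation}
If $x_v>0$, then $\partial Q/\partial x_v\le0$, which reads $x_v\le\sum_{h'\in\Omega_v}(\Gamma_W\psi)(h')$. Also $\Gamma_W\psi\le\Gamma_W\hat x$, because $\psi\le\hat x$. Hence, for $h\in\Omega_v$,
\begin{equation}\label{sub}
\psi^+(h)\le\sum_{h'\in\Omega_v\setminus\{h\}}(\Gamma_W\psi^+)(h').
\end{equation}
If $x_v=0$, then $\psi^+(h)=0$ and Eq.~(\ref{sub}) holds as well.

Extend $\psi^+$ to a function $\Psi$ on all half-edges as follows. On $\Omega_V$ put $\Psi=\psi^+$. If $h$ belongs to a light node $v\in W$, let $\Psi(h)$ be the sum of $\beta^j\psi^+(h'')$ over the routes of $j\le K-1$ links that leave $v$ through a half-edge other than $h$, stay in $W$, and end at some $h''\in\Omega_V$. Elsewhere put $\Psi=0$. Then $0\le\Psi\le C_K$ and
\begin{equation}\label{sub2}
\Psi(h)\le\beta\sum_{h'}\Psi(\bar h'),
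\end{equation}
where $h'$ runs over the other half-edges of the node of $h$, and $\bar h'$ is the partner of $h'$. On $\Omega_V$ this follows from Eq.~(\ref{sub}). At a light node of $W$, the right side is the sum defining $\Psi(h)$ with $j\le K$ in place of $j\le K-1$.

Choose $\varphi_0\in(0,1)$ such that $1-e^{-(\beta'/\beta)a}\ge a$ for $0\le a\le\varphi_0$. Put $\varphi=\varphi_0\Psi/C_K$, so that $\varphi\le\varphi_0$. On a tree, let $\vartheta_j(h)$ be the probability, at rate $\beta'$, that an open path of $j$ links within $W$ starts at the node of $h$ and avoids $h$. Then $\vartheta_0\ge\varphi$. If $\vartheta_j\ge\varphi$, Eq.~(\ref{sub2}) gives at every node of $W$
\[
\vartheta_{j+1}(h)=1-\prod_{h'}\bigl(1-\beta'\vartheta_j(\bar h')\bigr)\ge1-e^{-(\beta'/\beta)\varphi(h)}\ge\varphi(h).
\]
Consequently $\Prob(|\mathcal C(v)|>r)\ge\max_{h\in\Omega_v}\varphi(h)$ for every $v\in V$ whose ball of radius $r$ is a tree.

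For fixed $r$, whp only $o(N)$ balls are not trees, and this event does not involve $W$. By Eq.~(\ref{mass}) and $|\Omega_v|\le2K$, we get $\sum_{v\in V}\Prob(|\mathcal C(v)|>r)\ge2\epsilon'N$ with $\epsilon'>0$ independent of $r$. Taking $r$ with $(1-i_0)^r\le1/2$ in Eq.~(\ref{safe}) completes the proof.
\end{proof}

\subsection{Statistics of routes}\label{stat}

Put $\omega=\lim|\Omega|/L$, $\alpha=K\beta\omega$ and $\eta=\beta D(\theta K)$. As $K\to\infty$ we have $\eta\to\theta^{3-\lambda}$. Since $\omega\le\Prob(\kappa>\theta K)$, we also have $\limsup\alpha\theta\le\theta^{3-\lambda}(3-\lambda)/(\lambda-2)$. We fix $\theta$ so small that, for all large $K$,
\begin{equation}\label{theta}
\eta\le1/4,\qquad\alpha\theta\le1/32 .
\end{equation}

The targeted scenario serves as a reference state. Let $V_0=\{v\in H:k_v\le K\}$ and $x^0_v=k_v\one\{v\in V_0\}$. For hubs define
\[
\xi=\Gamma\hat x^0,\qquad X_v=\sum_{h\in\Omega_v}\xi(h),\qquad Z_v=X_v-md_v,
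\]
where $m$ is the mean of $\xi(h)$ on the limiting tree. On that tree, the pairs $(\gamma(h),\xi(h))$ at the half-edges of one node are independent and identically distributed, and $0\le\xi\le K\gamma$. Let $D'=\E[\kappa;\,\theta K<\kappa\le K]\asymp D$.

\begin{lemma}\label{L2}
On the limiting tree, $m=1+O(1/D)$, $\E\gamma\le4\alpha/K$, and
\begin{equation}\label{mv}
D'(m-1)=\rho+O(\varepsilon_K),\qquad
{\rm Var}\,\xi=\frac{\sigma^2}{D^2}\bigl(1+O(\varepsilon_K)\bigr).
\end{equation}
Moreover, given the degree of $v$, for all $a\ge0$,
\begin{equation}\label{tails}
\begin{gathered}
\Prob(\gamma>\beta a)\le Ce^{-ca},\qquad \Prob(|Z_v|>sa)\le Ce^{-a},\\
\Prob(\gamma_v>4\alpha d_v/K+a)\le e^{-cDa}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi^{(j)}$ count only routes of at most $j$ links, so that $\xi^{(0)}=0$ and $\xi^{(K)}=\xi$. Condition on the degree $\kappa$ at the far end of the first link. If $\theta K<\kappa\le K$, then $\xi^{(j+1)}=\beta\kappa$. If $\kappa>K$, it is zero. If $\kappa\le\theta K$, it is $\beta$ times a sum of $\kappa-1$ independent copies of $\xi^{(j)}$. Therefore
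\[
\E\xi^{(j)}=\beta D'\,\frac{1-\eta^j}{1-\eta}=\frac{D'(1-\eta^j)}{D-D(\theta K)-\rho}.
\]
Since $D'=D-D(\theta K)+O(D/K)$, this gives the statements on $m$, and also $\E\xi^{(K-1)}=1+O(1/D)$. The same recursion gives
\begin{align*}
\E\xi^2={}&\beta^2\E[\kappa^2;\,\theta K<\kappa\le K]+\beta\eta\,\E(\xi^{(K-1)})^2\\
&+\beta^2\E[(\kappa-1)(\kappa-2);\,\kappa\le\theta K]\,(\E\xi^{(K-1)})^2 .
\end{align*}
As $\xi^{(K-1)}\le\xi$, we obtain $\E\xi^2=\beta^2\sigma^2(1+O(1/D))\asymp K/D$. Subtracting $m^2$ completes Eq.~(\ref{mv}).

Next put $t_0=1/(\beta K\max(1,4\alpha))\asymp D/K$. We claim that
\begin{equation}\label{mgf}
\E e^{tK\gamma}\le1+4\alpha t\qquad(0\le t\le t_0).
\end{equation}
Suppose that this holds for routes of at most $j$ links, which is trivial for $j=0$. Using $e^a-1\le2a$ on $[0,1]$, the expectation for $j+1$ links is at most
\[
1+\omega(e^{tK\beta}-1)+\E\bigl[e^{4\alpha\beta t(\kappa-1)}-1;\,\kappa\le\theta K\bigr]
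\le1+2\alpha t+8\alpha\eta t\le1+4\alpha t .
\]
This proves Eq.~(\ref{mgf}), and hence $\E\gamma\le4\alpha/K$. Markov's inequality at $t=t_0$ gives the tails of $\gamma$ and $\gamma_v$.

Finally, $a^2e^{a/2}\le C(e^a-1)$ for $a\ge0$, so Eq.~(\ref{mgf}) yields $\E\xi^2e^{t_0\xi/2}\le CK/D$. By Taylor's formula, $\E e^{t(\xi-m)}\le\exp(Ct^2K/D)$ for $|t|\le t_0/2$. With $t=\pm1/s$ and $d_v\le2K$ this gives $\E e^{\pm Z_v/s}\le C$, and the tail of $Z_v$ follows.
\end{proof}

Call a hub \emph{regular} if $|Z_v|\le s\ell$. By Eqs.~(\ref{theta}), (\ref{tails}) and local convergence, whp
\begin{equation}\label{rare}
\begin{aligned}
&\sum_{h\in\Omega}\bigl(\gamma(h)+\gamma(h)^2\bigr)\one\{\gamma(h)>\beta\ell\}
+\sum_{v\notin H}\gamma_v^2\,\one\{\gamma_v>1/4\}\\
&\quad+\sum_{v\in H}\gamma_v\one\{\gamma_v>8\alpha+1\}
+\#\{\text{irregular hubs}\}\ \le\ NK^{-10}.
\end{aligned}
\end{equation}
Similarly, whp $\sum_{h\in\Omega}\gamma(h)\le C|H|$ and $|\xi|^2\le CL$.

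The next lemma states that, between hubs, $\Gamma$ is close to a matrix of rank one, with a smaller error on smaller sets.

\begin{lemma}\label{L3}
Whp there is $\mu\ge0$ with the following property. Let $1/D\le w_1\le w_2\le1$, and let $x,x':H\to[-1,1]$ be supported on at most $w_1|H|$ and $w_2|H|$ nodes, respectively. Then
\[
\bigl|\hat x\cdot\Gamma\hat x'-\mu\,(d\cdot x)(d\cdot x')\bigr|\le C\ell^2|H|\,w_2\sqrt{w_1/D}.
\]
\end{lemma}

\begin{proof}
Writing positive and negative parts as integrals over level sets, we may assume that $x$ and $x'$ are the indicators of sets $B_1$ and $B_2$.

Obtain $\Gamma'$ from $\Gamma$ by setting to zero the diagonal and all rows and columns with $\gamma(h)>\beta\ell$. A nonzero diagonal entry requires a cycle within distance $K$. By Eq.~(\ref{rare}), the deleted entries therefore sum to at most $2NK^{-10}+o(N)$. This is less than $|H|/D^2$, so it suffices to treat $\Gamma'$. Put $\mu=|\Omega|^{-2}\sum_{h,h'}\Gamma'(h,h')$.

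The definition of $\Gamma'$ does not use the grouping of $\Omega$ into hubs, so its law is invariant under permutations of $\Omega$. We may thus fix $\Gamma'$, take an independent uniform permutation $\pi$ of $\Omega$, and study
\[
\Phi(\pi)=\sum_{h,h'}\Gamma'(h,h')\,\one\{\pi h\in\Omega_{B_1},\ \pi h'\in\Omega_{B_2}\}.
\]
Its mean differs from $\mu|\Omega_{B_1}||\Omega_{B_2}|$ by at most $C_K$, and so $\E\Phi\le Cw_1w_2|H|$.

We use Talagrand's inequality for uniform permutations \cite[Theorem~5.1]{Talagrand}. For any set $\mathcal A$ of permutations it gives $\Prob(\mathcal A)\,\Prob({\rm dist}(\pi,\mathcal A)\ge t)\le e^{-t^2/16}$, where
\[
{\rm dist}(\pi,\mathcal A)=\sup_{\chi\ge0,\,|\chi|=1}\ \min_{\pi'\in\mathcal A}\ \sum_{h:\,\pi h\ne\pi'h}\chi_h .
\]
Let $\chi_h$ be the sum of the terms of $\Phi(\pi)$ that involve $h$. Then $\chi_h\le2\beta\ell$ and $\sum_h\chi_h=2\Phi(\pi)$, so $|\chi|^2\le4\beta\ell\,\Phi(\pi)$. Also $\Phi(\pi)-\Phi(\pi')\le\sum_{h:\,\pi h\ne\pi'h}\chi_h$. It follows that
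\[
\Prob(\sqrt\Phi\le a)\,\Prob(\sqrt\Phi\ge a+t)\le e^{-t^2/(64\beta\ell)}\qquad(a,t\ge0).
\]
Hence $\sqrt\Phi$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/(64\beta\ell)}$. By the triangle inequality in $L^2$, the median is within $C\sqrt{\beta\ell}$ of $\sqrt{\E\Phi}$.

For an integer $j\in[\,|H|/D,|H|\,]$ there are at most $(eD)^{2j}$ pairs of sets of size at most $j$. Take $t^2=64\beta\ell^2j$. The total failure probability is at most $\sum_j4(eD)^{2j}e^{-\ell j}$, which tends to zero. Thus whp, for all such $j$ and all such pairs,
\[
|\Phi-\E\Phi|\le C\ell\sqrt{\beta j\,\E\Phi}+C\beta\ell^2j .
\]
Taking $j=\lceil w_2|H|\rceil$ and using $w_1\ge1/D$ gives the claim.
\end{proof}

\section{Results}\label{IV}

\begin{theorem}\label{main}
Assume Eq.~(\ref{power}) and put $\delta=\min\{(3-\lambda)/5,\lambda-2\}/(\lambda-1)$. As $p\to1$,
\begin{equation}\label{result}
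\frac1{\beta_c^{\rm opt}(p)}=\frac1{\beta_c^{\rm tar}(p)}-\frac{(3-\lambda)^2}{4-\lambda}+O\bigl((1-p)^\delta\bigr).
\end{equation}
The same formula holds with $\beta_c^{\rm sn}$ in place of $\beta_c^{\rm opt}$.
\end{theorem}

We have $\varepsilon_K=O((1-p)^\delta)$ and $\beta_c^{\rm sn}\le\beta_c^{\rm opt}$. The theorem therefore follows from Eq.~(\ref{tar}) and Propositions~\ref{P1} and~\ref{P2} below.

\subsection{Second-neighbour scenario}

\begin{proposition}\label{P1}
$1/\beta_c^{\rm sn}\le D-\Delta_\lambda+C\varepsilon_K$.
\end{proposition}

\begin{proof}
We represent the scenario as a targeted one with a random cutoff. The randomness of the cutoff raises the branching number by $\Delta_\lambda$, and its correlation with the degrees of the neighbours lowers it by $2\Delta_\lambda$.

\emph{(i) The random cutoff.} Let $S_j$ be the sum of $j$ independent copies of $f(\kappa)$. The summands lie in $[0,K]$ and have mean $D$ and variance $\sigma^2(1+O(D/K))$. For $|y-KD|\le3T$ put $\nu=\nu(y)=\max\{j:S_j\le y\}$. Then $\nu+1$ is a stopping time and $y<S_{\nu+1}\le y+K$. Wald's identities read
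\[
\E S_{\nu+1}=D\,\E(\nu+1),\qquad
\E\bigl(S_{\nu+1}-D(\nu+1)\bigr)^2={\rm Var}f(\kappa)\;\E(\nu+1).
\]
Since $D(K-\nu)=S_{\nu+1}-D(\nu+1)+O(T)$ and $T/D=sD^{-1/4}$, they give
\begin{equation}\label{wald}
\E\nu(y)=\frac yD+O\Bigl(\frac KD\Bigr),\qquad
\E(\nu-K)^2=\frac{K\sigma^2}{D^2}\bigl(1+O(\varepsilon_K)\bigr).
\end{equation}
The Chernoff bounds are $\Prob(S_j\le y)\le e^{-(jD-y)^2/(2KjD)}$ for $jD>y$ and $\Prob(S_j>y)\le e^{-(y-jD)^2/(2Ky)}$ for $jD<y$. They imply
\begin{equation}\label{nutail}
\Prob(|\nu-K|>sa)\le Ce^{-ca}.
\end{equation}
In particular, the event $|\nu-K|>s\ell$ contributes $O(K^{-10})$ to each expectation in (ii) and (iii).

\emph{(ii) The cost of the random cutoff.} Write $\nu_a=\nu(y_0-TU-a)$, with $U$ uniform on $[0,1]$ and independent of $(S_j)$. A node of degree $k$ is vaccinated with probability $\Prob(k>\nu_0)$. The vaccinated fraction is thus $\E\bar P(\nu_0)$, which is continuous and nonincreasing in $y_0$. For $KD-T\le y_0\le KD+2T$, Eqs.~(\ref{power}), (\ref{wald}) and (\ref{nutail}) give
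\[
\E\bar P(\nu_0)=\bar P(K)-P(K)\,\frac{y_0-T/2-KD+O(K)}D .
\]
This exceeds $\bar P(K-1)$ at the left end of the interval and is below $\bar P(K)$ at the right end. Hence the required $y_0$ exists and lies in the interval.

For $K/2\le j\le2K$, summing $(k-K)(k+K-1)P(k)/\km$ between $K$ and $j$ gives
\begin{multline*}
D(j)-D+\frac{K(K-1)}{\km}\bigl(\bar P(j)-\bar P(K)\bigr)\\
=\tilde P(K)\Bigl[(j-K)^2+O\bigl(|j-K|+|j-K|^3/K\bigr)\Bigr].
\end{multline*}
Put $j=\nu_0$ and average. Using $\E\bar P(\nu_0)=1-p$ and Eqs.~(\ref{const}), (\ref{wald}), (\ref{nutail}), we find
\begin{equation}\label{cost}
\E D(\nu_0)=D+\Delta_\lambda+O(\varepsilon_K).
\end{equation}

\emph{(iii) The effect of two given neighbours.} Suppose that two neighbours of a node of degree $k\ge2$ contribute $a\in[0,2K]$ to its score. The node then stays susceptible with probability $g(k,a)=\Prob(k-2\le\nu_a)$. Put
\[
G(a)=\E[(\kappa-1)g(\kappa,a)]=\E D(\nu_a+2).
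\]
For $|j-K|\le2s\ell$, the increments of $D(j)$ equal $K\tilde P(K)(1+O(\ell/\sqrt D))\asymp D/K$. Hence $G(0)=D+\Delta_\lambda+O(\varepsilon_K)$ by Eq.~(\ref{cost}). Averaging over $U$ and using Eq.~(\ref{wald}), we obtain
\[
\E(\nu_0-\nu_a)=\frac1T\int_0^a\bigl[\E\nu(y_0-z)-\E\nu(y_0-T-z)\bigr]dz
=\frac aD\bigl(1+O(K/T)\bigr).
\]
Since $\nu_0\ge\nu_a$, it follows that
\begin{equation}\label{slope}
G(0)-G(a)=K\tilde P(K)\,\frac aD+O(D^{-1/4})=O(1).
\end{equation}

\emph{(iv) Counting paths.} On the limiting tree, let $n_r$ be the mean number of paths of $r+1$ links from the root whose $r$ intermediate nodes are susceptible. Given the degrees along a path, the scores of these nodes are independent. Therefore
\[
n_r=\km\,\E\prod_{i=1}^r(\kappa_i-1)\,g(\kappa_i,a_i),\qquad a_i=f(\kappa_{i-1})+f(\kappa_{i+1}),
\]
where $\kappa_0,\dots,\kappa_{r+1}$ are independent copies of $\kappa$.

Let $\E^*$ refer to independent degrees with the law $(k-1)\tilde P(k)g(k,0)/G(0)$, and put $e_i=1-g(\kappa_i,a_i)/g(\kappa_i,0)\in[0,1]$. Then
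\[
n_r\le\km\,G(0)^r\,\E^*\prod_{i=2}^{r-1}(1-e_i).
\]
By Eq.~(\ref{nutail}), $g(k,0)=1-O(K^{-10})$ for $k\le K-s\ell$. Hence $\E^*f(\kappa)=(\sigma^2/D)(1+O(\ell/\sqrt D))$, and Eqs.~(\ref{const}) and (\ref{slope}) give
\[
\bar e:=\E^*e_i=\frac{\E^*[G(0)-G(a_i)]}{G(0)}=\frac{2\Delta_\lambda+O(D^{-1/4})}{G(0)}.
\]
Moreover, $e_i\le1-g(\kappa_i,2K)/g(\kappa_i,0)$. These upper bounds are independent and have mean $O(1/D)$, so $\E^*e_ie_j=O(D^{-2})$ for $i\ne j$.

Keep in the product only blocks of $b=\lceil\sqrt D\rceil$ consecutive indices, with two unused indices between neighbouring blocks. Different blocks are independent. The inequality $\prod(1-e_i)\le1-\sum e_i+\sum_{i<j}e_ie_j$ bounds the mean of each block by $1-b\bar e+O(b^2/D^2)$. Thus
\[
\limsup_{r\to\infty}n_r^{1/r}\le G(0)\exp\bigl(-\bar e+O(D^{-3/2})\bigr)\le D-\Delta_\lambda+C\varepsilon_K .
\]
If $1/\beta$ exceeds the right side, then $\beta^{r+1}n_r\to0$, and the open cluster $\mathcal C$ of the root is almost surely finite. Local convergence gives $\limsup_N\E R^*\le\Prob(|\mathcal C|>j)+ji_0$ for every $j$. Letting $i_0\to0$ and then $j\to\infty$ shows that $\beta\le\beta_c^{\rm sn}$.
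\end{proof}

\subsection{Arbitrary scenario}

\begin{proposition}\label{P2}
There is $C$ such that the following holds whenever $1\le1/\beta'\le D-\Delta_\lambda-C\varepsilon_K$. For some $\epsilon'>0$ and every $i_0>0$, whp all sets $W$ with $|W|\ge(p-P(K))N$ satisfy $R^*(W,\beta',i_0)\ge\epsilon'$. In particular, $1/\beta_c^{\rm opt}\ge D-\Delta_\lambda-C\varepsilon_K$.
\end{proposition}

\begin{proof}
We use the notation of Sections~\ref{crit} and~\ref{stat}, with $\beta=1/(D-\rho)$. Every event said below to hold whp concerns the network alone, so the estimates hold for all $W$ at once.

\emph{(i) The test function.} Let $V$ be the set of regular hubs in $W$, and put
\[
x_v=X_v\one\{v\in V\},\qquad u=x-x^0,\qquad\tau=mK .
\]
Then $0\le x_v\le3K$. Let $F$ be the symmetric difference of $V$ and $V_0$, and let
\[
w=\max\{|F|/|H|,\,1/D\}.
\]
On $F$ we have $|u_v|\le3K$. Outside $F$ we have $|u_v|\le2s\ell$, by regularity and $m=1+O(1/D)$.

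\emph{(ii) Vaccinated light nodes.} A route through a light node $v$ splits there into two routes that start at $v$. Vaccinating $v$ therefore lowers $\hat x\cdot\Gamma\hat x$ by at most $(3K\gamma_v)^2$, which is less than $\tau^2$ when $\gamma_v\le1/4$. If $N_1$ light nodes are vaccinated, Eq.~(\ref{rare}) and $\Gamma_W\le\Gamma$ give
\begin{equation}\label{Q1}
Q(x)\le|x|^2-\hat x\cdot\Gamma\hat x+\sum_{h\in\Omega_V}(\Gamma\hat x)(h)^2+\tau^2N_1+9NK^{-8}.
\end{equation}

\emph{(iii) Expansion around the targeted scenario.} Since $\hat x\cdot\Gamma\hat x^0=x\cdot X=|x|^2$,
\begin{equation}\label{Q2}
|x|^2-\hat x\cdot\Gamma\hat x=x^0\cdot X-\sum_{v\in V}X_v^2-\hat u\cdot\Gamma\hat u .
\end{equation}
Checking each hub separately, we also have
\begin{equation}\label{Q3}
\sum_{v\in V}X_v^2=\sum_{v\in H}\min(X_v^2,\tau^2)-\tau^2|H\setminus V|+\Lambda,
\end{equation}
where
\[
\Lambda=\sum_{v\in V}(X_v^2-\tau^2)^++\sum_{v\in H\setminus V}(\tau^2-X_v^2)^+\ge0 .
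\]
The number of doses enters only through the bound
\begin{equation}\label{budget}
\tau^2\bigl(N_1+|H\setminus V|\bigr)\le\tau^2N\bigl(\bar P(K)+3P(K)\bigr)=\tau^2N\bar P(K)+O(LD/K).
\end{equation}

\emph{(iv) The remainders.} Split $u$ into its parts on and off $F$, and apply Lemma~\ref{L3} with $(w_1,w_2)=(w,w)$, $(w,1)$ and $(1,1)$. Since $\mu(d\cdot u)^2\ge0$ and $K^2|H|\asymp LD$,
\begin{equation}\label{R1}
-\hat u\cdot\Gamma\hat u\le CL\bigl(\ell^2w^{3/2}D^{1/2}+\ell^3w^{1/2}+\ell^4D^{-1/2}\bigr).
\end{equation}
By the Cauchy--Schwarz inequality, $(\Gamma\hat u)(h)^2\le\gamma(h)\sum_{h'}\Gamma(h,h')\hat u(h')^2$. Together with Eq.~(\ref{rare}) this gives
\[
|\Gamma\hat u|^2\le\beta\ell\sum_{v\in H}\gamma_vu_v^2+9NK^{-8}\le C\ell^3wL .
\]
Likewise, $\xi\le K\gamma$ gives
\[
\sum_{h\in\Omega_F}\xi(h)^2\le K^2\beta\ell\sum_{v\in F}\gamma_v+NK^{-8}\le C\ell wL .
\]
Now $\Gamma\hat x=\xi+\Gamma\hat u$, $|\xi|^2\le CL$ and $V\subset V_0\cup F$. Hence
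\begin{equation}\label{R2}
\sum_{h\in\Omega_V}(\Gamma\hat x)(h)^2\le\sum_{h\in\Omega_{V_0}}\xi(h)^2+C\ell^3w^{1/2}L .
\end{equation}
Combining Eqs.~(\ref{Q1})--(\ref{R2}) and using $w\ge1/D$, we arrive at
\begin{equation}\label{Q4}
Q(x)\le Q_0-\Lambda+CL\,\ell^4\bigl(w^{3/2}D^{1/2}+w^{1/2}\bigr)+CLD/K,
\end{equation}
where
\[
Q_0=x^0\cdot X-\sum_{v\in H}\min(X_v^2,\tau^2)+\tau^2N\bar P(K)+\sum_{h\in\Omega_{V_0}}\xi(h)^2
\]
does not depend on $W$.

\emph{(v) Large departures from the targeted scenario.} Put $w_0=\ell^2D^{-1/2}$. If $w\le w_0$, the third term of Eq.~(\ref{Q4}) is at most $CL\ell^7D^{-1/4}=O(L\varepsilon_K)$.

Suppose that $w>w_0$. For $1\le r\le K/2$, at most $C|H|r/K$ hubs have $|d_v-K|<r$. Take $r=cwK$ with $c$ small, and note that $r\ge4s\ell$. At least half of the nodes of $F$ are then regular and satisfy $|d_v-K|\ge r$. For such a node, $X_v-\tau=m(d_v-K)+Z_v$ has the sign of $d_v-K$ and modulus at least $r/2$. A node of $F$ lies in $V$ exactly when $d_v>K$, so each of these nodes contributes at least $\tau r/2$ to $\Lambda$. Hence $\Lambda\ge cLDw^2$.

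In this case the third term of Eq.~(\ref{Q4}) is at most $C\ell^4D^{-1/4}LDw^2\le\Lambda/2$. In both cases, therefore,
\begin{equation}\label{Q5}
Q(x)\le Q_0+CL\varepsilon_K-cLDw^2\,\one\{w>w_0\}.
\end{equation}

\emph{(vi) The main term.} Let $X(k)$ be the sum of the first $\min(k,2K)$ terms of one sequence of independent copies of $\xi$. For $k\le K$,
\[
\E\min(X(k)^2,\tau^2)=m^2k^2+k\,{\rm Var}\,\xi-\E(X(k)^2-\tau^2)^+ .
\]
The variance term cancels against the last term of $Q_0$, leaving $km^2$. By local convergence, $Q_0/L$ thus tends in probability to
\begin{equation}\label{lim}
-m(m-1)D'+m^2\,\Prob(\theta K<\kappa\le K)+J=-\rho+J+O(\varepsilon_K),
\end{equation}
where we used Eq.~(\ref{mv}) and put
\[
J=\sum_{\theta K<k\le K}\frac{P(k)}{\km}\,\E(X(k)^2-\tau^2)^+
+\sum_{k>K}\frac{P(k)}{\km}\,\E(\tau^2-X(k)^2)^+ .
\]

By Eq.~(\ref{tails}), the events on which $X(k)$ differs from its mean by more than $s\ell$ contribute $O(K^{-10})$ to $J$. Off these events, only degrees with $|k-K|\le2s\ell$ contribute. For them, both $P(k)/P(K)$ and $(X(k)+\tau)/(2K)$ equal $1+O(\ell/\sqrt D)$.

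Let $Z=X(K)-\tau$. Replacing $X(k)-\tau$ by $Z+m(k-K)$ causes a mean absolute error of at most $(2s\ell\,{\rm Var}\,\xi)^{1/2}=O(s\ell^{1/2}D^{-1/4})$, for each of $O(s\ell)$ degrees. Furthermore,
\[
\sum_{j\ge0}(Z-mj)^++\sum_{j\ge1}(-Z-mj)^+\le\frac{Z^2}{2m}+|Z| .
\]
We have $\E Z^2=K\,{\rm Var}\,\xi\asymp s^2$, $\tilde P(K)\asymp s^{-2}$ and $1/s\le D/K$. Hence, by Eqs.~(\ref{mv}) and (\ref{const}),
\begin{equation}\label{J}
J\le K\tilde P(K)\,{\rm Var}\,\xi+O(\varepsilon_K)=\Delta_\lambda+O(\varepsilon_K).
\end{equation}

\emph{(vii) Conclusion.} By Eqs.~(\ref{Q5})--(\ref{J}), there is $C_1$, independent of $\rho\in[-1,1]$, such that whp, for all $W$ under consideration,
\begin{equation}\label{final}
Q(x)/L\le\Delta_\lambda-\rho+C_1\varepsilon_K-cDw^2\,\one\{w>w_0\}.
\end{equation}
Take $\rho=\Delta_\lambda+(C_1+1)\varepsilon_K$, which is less than $1$ because $\Delta_\lambda<1/2$. Then $Q(x)\le-\varepsilon_KN$, and Lemma~\ref{L1} applies to every $\beta'>1/(D-\rho)$.
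\end{proof}

\subsection{Efficiency of the targeted scenario}

The theorem can be restated in terms of doses. Let $q^{\rm tar}(\beta)$ and $q^{\rm opt}(\beta)$ be the infima of the vaccinated fractions $1-p$ for which $\beta_c^{\rm tar}$ and $\beta_c^{\rm opt}$, respectively, exceed $\beta$.

\begin{corollary}
As $\beta\to0$,
\[
\frac{q^{\rm opt}(\beta)}{q^{\rm tar}(\beta)}=1-\frac{(\lambda-1)(3-\lambda)}{4-\lambda}\,\beta+o(\beta).
\]
\end{corollary}

\begin{proof}
Both thresholds are monotone in $p$. By Eq.~(\ref{tar}), $1/\beta_c^{\rm tar}$ is continuous and piecewise linear in $1-p$, with slope $-K(K-1)/\km$. It equals $1/\beta$ at $q^{\rm tar}$ and, by Theorem~\ref{main}, it equals $1/\beta+\Delta_\lambda+o(1)$ at $q^{\rm opt}$. The cutoffs at these two points have ratio tending to one, so
\[
q^{\rm tar}-q^{\rm opt}=(\Delta_\lambda+o(1))\,\km/K^2 .
\]
By Eqs.~(\ref{power}) and (\ref{moments}), $\beta K^2q^{\rm tar}/\km\to(3-\lambda)/(\lambda-1)$. Dividing gives the result.
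\end{proof}

The proof of Proposition~\ref{P2} also restricts the form of every good scenario.

\begin{corollary}
For $p$ close to $1$, any scenario with $\beta_c\ge\beta_c^{\rm tar}$ whp vaccinates all but a fraction $O(D^{-1/2}\ln^4K)$ of the nodes of degree above $K$.
\end{corollary}

\begin{proof}
Take $\rho=-1$ in Eq.~(\ref{final}). If $w>w_0$, then $Dw^2\ge\ell^4$ and $Q(x)\le-N$. Lemma~\ref{L1} then gives $R^*\ge\epsilon'$ at the rate $1/(D+1/2)<\beta_c^{\rm tar}$, with $\epsilon'$ independent of $i_0$. By Eq.~(\ref{thr}), whp $w\le w_0$. Every susceptible node of degree above $K$ is irregular or belongs to $F$, and $|H|\asymp N\bar P(K)$. The claim follows from Eq.~(\ref{rare}).
\end{proof}

\section{Conclusions}\label{V}

The comparison of two vaccination scenarios in \cite{BH2} has been extended to an optimization over all scenarios. For a small vaccinated fraction, the best possible choice of immune nodes lowers the inverse SIR threshold of the targeted scenario by $(3-\lambda)^2/(4-\lambda)$, up to a vanishing error. This constant does not depend on the minimal degree, the mean degree or the amplitude of the tail. For the exponents $\lambda=2.1$, $2.5$ and $2.9$ used in \cite{BH2}, it is about $0.43$, $0.17$ and $0.009$.

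The targeted scenario is thus optimal to leading order and strictly suboptimal at the next order. The whole gain at that order is available from the scores (\ref{score}), which take one pass over the links to compute. Knowledge of the entire network can improve $1/\beta_c$ further only by an amount that tends to zero.

These statements are asymptotic, with $N\to\infty$ followed by $p\to1$. The constants in the error terms have not been evaluated, so no numerical claim is made for networks of the size simulated in \cite{BH2}. The optimum at a fixed vaccinated fraction, the dismantling case $\beta=1$ and the optimal SIS threshold are not determined here.

\end{document}
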